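\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{main}}
\newtheorem*{familyagain}{Theorem \ref{family}}

\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{Alternating knots without predecessors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Kauffman and Jones polynomials to show that there are infinitely many knots for which no crossing change in a minimal diagram lowers the crossing number. Thus a non-trivial knot need not have a predecessor in the ordering of Diao, Ernst and Stasiak. The examples include every alternating knot whose checkerboard graph is a fullerene with isolated pentagons.
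\end{abstract}

\maketitle

\section{Introduction}

A diagram of a knot $K$ is \emph{minimal} if no diagram of $K$ has fewer crossings. Its number of crossings is then the crossing number $c(K)$. Every diagram can be unknotted by crossing changes, and one might expect that a well chosen change always makes a non-trivial knot simpler. Diao, Ernst and Stasiak \cite{DES} call $K'$ a \emph{predecessor} of $K$ if $c(K')<c(K)$ and $K'$ is obtained by changing one crossing in a minimal diagram of $K$. They use this relation to define a partial ordering of knots.

The basic question about this ordering is whether every non-trivial knot has a predecessor or, equivalently, whether every knot lies above the unknot. A knot has a predecessor as soon as one of its minimal diagrams has a bigon face. As far as we know, the general question has been open even for alternating knots. In this paper we answer it in the negative.

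To state the results, recall that a \emph{fullerene} is a $3$-connected cubic plane graph whose faces are pentagons and hexagons. By Euler's formula there are twelve pentagons. They are \emph{isolated} if no two of them share an edge.

\begin{thm}\label{main}
Let $K$ be a knot with an alternating diagram one of whose checkerboard graphs is a fullerene with isolated pentagons. If $K'$ is obtained by changing any one crossing in any minimal diagram of $K$, then $c(K')=c(K)$.
\end{thm}

The alternating link of a fullerene may have several components. We give an infinite family for which it is a knot, and obtain the following.

\begin{thm}\label{family}
For every integer $m\geq 11$ coprime to $6$, there is a hyperbolic alternating knot with crossing number $3(m^2+4m-8)$ that has no predecessor. In particular, the ordering of \cite{DES} has infinitely many minimal elements.
\end{thm}

Changing one crossing of an alternating diagram with $n$ crossings gives an almost alternating diagram \cite{Adams}. The standard proofs of minimality do not apply to the diagrams that arise in Theorem \ref{main}. Those proofs cover reduced alternating diagrams \cite{Kauffman, Murasugi, Tspan}, adequate diagrams \cite{Tadequate}, and diagrams of prime non-alternating knots whose Kauffman polynomial has $z$-degree $n-2$ \cite{LT}. Our diagrams are neither $A$- nor $B$-adequate, and their $z$-degree is $n-3$.

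We first show that a competing diagram can save at most one crossing of each sign, and that each saving forces it to be semi-adequate. We then use coefficients of the Jones polynomial to exclude the relevant semi-adequate diagrams. Gaining a last crossing by ruling out adequacy is a technique used by Stoimenow for amphicheiral knots \cite{Stoimenow}, and by Kalfagianni--Lee and Kalfagianni--McConkey for satellites \cite{KL, KM}. The coefficients we need go beyond those computed in \cite{DLin, Stoimenow} for semi-adequate diagrams and in \cite{DLow, LS} for almost alternating ones.

We note that the theorems concern crossing changes in minimal diagrams, as does the definition of a predecessor. We do not know whether a crossing change in some non-minimal diagram lowers the crossing number of these knots.

\section{Crossing numbers of almost alternating knots}

\subsection{Preliminaries}
Diagrams and plane graphs lie in $S^2$. For a knot diagram $D$, we write $c(D)$ for the number of crossings, $c_\pm(D)$ for the numbers of positive and negative crossings, and $\writhe(D)=c_+(D)-c_-(D)$.

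Applying the $A$-resolution at every crossing gives a collection of \emph{state circles}, joined by segments that record the crossings. The graph $\mathbb G_A(D)$ has the circles as vertices and the segments as edges. The diagram is \emph{$A$-adequate} if this graph has no loops. It is \emph{$B$-adequate} if its mirror image $D^*$ is $A$-adequate.

The \emph{blocks} of a connected graph are its loops, its bridges and its maximal $2$-connected loopless subgraphs. Here two vertices joined by several edges count as $2$-connected. A connected graph is \emph{non-separable} if it has just one block.

For a connected plane graph $G$, let $D(G)$ be the alternating diagram on the medial graph of $G$ with $\mathbb G_A(D(G))=G$. We identify its crossings with the edges of $G$. Resolving a crossing $f$ that is neither a loop nor a bridge gives $D(G\backslash f)$ or $D(G/f)$. Let $D(G,e)$ be the result of changing the crossing $e$ in $D(G)$. If $G^*$ is the dual graph, then $D(G^*,e)=D(G,e)^*$.

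The Kauffman polynomial $\Lambda_D(a,z)$ equals $1$ on a crossingless circle and is multiplied by $a^{\pm1}$ when a kink of sign $\pm1$ is added. It satisfies
\[
\Lambda_D+\Lambda_{D'}=z\,(\Lambda_{D_0}+\Lambda_{D_\infty}),
\]
where $D'$, $D_0$, $D_\infty$ are obtained by changing and by resolving a crossing. We use the following standard facts \cite{Lickorish}.
\begin{itemize}
\item The polynomial $a^{-\writhe(D)}\Lambda_D$ is a knot invariant. Every monomial $a^rz^s$ of $\Lambda_D$ has $r+s\equiv c(D)\pmod 2$, and $\Lambda_D(\sqrt{-1},z)$ is independent of $z$.
\item The polynomial $Q_D(z)=\Lambda_D(1,z)$ is a link invariant. It is unchanged by taking mirror images and is multiplicative under connected sum. Under split union it is multiplicative up to the factor $2z^{-1}-1$.
\end{itemize}

\begin{thm}[Kidwell \cite{Kidwell}]\label{kidwell}
\begin{enumerate}[(a)]
\item If a link diagram $D$ has a strand that passes over $b$ distinct crossings in succession, then $\deg Q_D\leq c(D)-b$.
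\item If $G$ is non-separable with $n\geq1$ edges, then the coefficient of $z^{n-1}$ in $Q_{D(G)}$ is positive.
\end{enumerate}
\end{thm}

Part (a) is stated in \cite{Kidwell} for connected diagrams. The general case follows from the formula for split unions.

\begin{thm}[Thistlethwaite \cite{Tadequate}]\label{thistle}
Let $D$ be a knot diagram. Every monomial $a^rz^s$ of $\Lambda_D$ satisfies $|r|+s\leq c(D)$. There is one with $r+s=c(D)$ if and only if $D$ is $A$-adequate, and one with $-r+s=c(D)$ if and only if $D$ is $B$-adequate.
\end{thm}

\subsection{The degree of $Q$}
For a connected plane graph $G$ with $n$ edges, let $\alpha(G,e)$ be the coefficient of $z^{n-3}$ in $Q_{D(G,e)}$. We call an edge $g$ a \emph{partner} of $e$ if $\{e,g\}$ is a cycle or an edge cut of $G$. The next two lemmas adapt Kidwell's method of lengthening an overpass.

Suppose that $G$ is non-separable, that $n\geq 3$, and that $e$ has no partner. Follow the over-strand of $D(G,e)$ at $e$, in either direction, and let
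\[
y,\ e,\ y',\ f
\]
be four successive crossings on it. The strand passes over the first three. Successive crossings are distinct, since $G$ has no loops or bridges.

Moreover $y\neq y'$. Indeed, $y$ and $y'$ meet $e$ at its two different ends, so equality would make $y$ parallel to $e$. It follows that $f\neq e$: in $D(G)$ the strand passes under both, so $f=e$ would close it up and give $y=y'$. Hence the four crossings are distinct, except possibly for $f=y$.

\begin{lem}\label{nonneg}
Let $G$ be a non-separable plane graph with $n\geq3$ edges, and let $e$ be an edge.
\begin{enumerate}[(a)]
\item We have $\deg Q_{D(G,e)}\leq n-3$ and $\alpha(G,e)\geq0$.
\item If $e$ has no partner and $f\neq y$, then $\alpha(G,e)\geq\alpha(G\backslash f,e)$ and $\alpha(G,e)\geq\alpha(G/f,e)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$ and distinguish three cases. If $n=3$, then $G$ is a triangle or a triple edge, and we are in Case 1.

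\smallskip
{\bf Case 1.} Suppose that $e$ has a partner $g$. Passing to the dual if necessary, assume that $e$ and $g$ are parallel. A flype brings the two crossings together, and a second Reidemeister move removes them. The result is an alternating diagram with $n-2$ crossings. It is connected, because $G$ is non-separable and has an edge other than $e$ and $g$.

If the graph of this diagram is non-separable, Theorem \ref{kidwell} gives $\deg Q=n-3$ and $\alpha(G,e)>0$. Otherwise multiplicativity gives $\deg Q\leq n-4$ and $\alpha(G,e)=0$.

\smallskip
{\bf Case 2.} Suppose that $e$ has no partner and $f=y$. The strand forms a loop based at $y$ that lies above everything it crosses. Shrinking this loop removes $y$, $e$ and $y'$, and leaves $n-3\geq1$ crossings. So $\deg Q\leq n-4$ and $\alpha(G,e)=0$.

\smallskip
{\bf Case 3.} Suppose that $e$ has no partner and $f\neq y$. Theorem \ref{kidwell}(a) gives $\deg Q\leq n-3$. Changing $f$ produces a strand that passes over four distinct crossings, so the changed diagram has $Q$-degree at most $n-4$. The skein relation now gives
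\begin{equation}\label{delcon}
\alpha(G,e)=\alpha(G\backslash f,e)+\alpha(G/f,e).
\end{equation}
It remains to show that both terms are non-negative.

Let $G'$ be either of the connected graphs $G\backslash f$ and $G/f$. If $G'$ is non-separable, we apply the induction hypothesis. Otherwise let $G_1$ be the block of $G'$ containing $e$, and let $n_1\leq n-2$ be its number of edges.

If $n_1=1$, then $f$ is a partner of $e$ in $G$. If $n_1=2$, then the two edges of $G_1$ form both a cycle and a cut of $G'$. They therefore form a cycle of $G$ when $G'=G\backslash f$, and a cut of $G$ when $G'=G/f$. Since $e$ has no partner, we conclude that $n_1\geq3$. By induction and multiplicativity,
\[
\deg Q_{D(G',e)}\leq (n_1-3)+(n-1-n_1-1)=n-5.
\]
Thus $\alpha(G',e)$, which is the coefficient of $z^{n-4}$, vanishes.
\end{proof}

\begin{lem}\label{positive}
Let $T$ be a simple $4$-connected triangulation of $S^2$. Then $\alpha(T,e)>0$ for every edge $e$.
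\end{lem}

\begin{proof}
Let $uvp$ be a face with $e=uv$. Name $u$ and $v$, and direct the over-strand at $e$, so that $y'=vp$. Then $y$ is the edge at $u$ that lies next to $e$ on the other face containing $e$. It is not incident to $p$.

List the edges at $p$ in cyclic order as $vp,f_1,\dots,f_k,up$, and put
\[
T_j=T\backslash\{f_1,\dots,f_j\},\qquad 0\leq j\leq k.
\]
The graph $T_j$ is simple. It consists of the $3$-connected graph $T-p$, together with a vertex of degree at least two. Hence it is non-separable and $e$ has no partner in it.

In $D(T_j,e)$, the crossing that follows $y,e,y'$ is $f_{j+1}$ if $j<k$, and is $up$ if $j=k$. In either case it differs from $y$. By Lemma \ref{nonneg}(b),
\[
\alpha(T,e)\geq\alpha(T_1,e)\geq\dots\geq\alpha(T_k,e)\geq\alpha(T_k/up,\,e).
\]
In $T_k/up$ the edges $e$ and $vp$ bound a bigon. A second Reidemeister move turns $D(T_k/up,e)$ into $D((T-p)\backslash e)$. The graph $(T-p)\backslash e$ is $2$-connected, so the last term above is positive by Theorem \ref{kidwell}(b).
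\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{bound}
Suppose that $G$ or $G^*$ is a simple $4$-connected triangulation with $n$ edges, and that $D=D(G,e)$ is a knot diagram. Then $\deg Q_D=n-3$. Every diagram $E$ of the same knot satisfies
\[
c_-(E)\geq c_-(D)-1,
\]
and if equality holds then $E$ is $A$-adequate.
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{nonneg} and \ref{positive}, since $Q$ is unchanged by taking mirror images.

The crossing $e$ is a loop in both $\mathbb G_A(D)$ and $\mathbb G_A(D^*)$. By Theorem \ref{thistle} and parity, the coefficient of $z^{n-3}$ in $\Lambda_D$ therefore has the form $\lambda a+\lambda'a^{-1}$. It vanishes at $a=\sqrt{-1}$, so $\lambda=\lambda'$. It does not vanish at $a=1$, so $\lambda\neq0$.

Consequently $\Lambda_E=a^{\writhe(E)-\writhe(D)}\Lambda_D$ has a monomial $a^rz^s$ with
\[
r+s=\writhe(E)-\writhe(D)+n-2=\writhe(E)+2c_-(D)-2.
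\]
Since $c(E)=\writhe(E)+2c_-(E)$, the remaining claims follow from Theorem \ref{thistle}.
\end{proof}

\section{Non-adequacy results}

In this section we examine the case of equality in Proposition \ref{bound}, first for triangulations and then for fullerenes.

\subsection{An expansion of the Kauffman bracket}
Let $\langle D\rangle$ be the Kauffman bracket, normalized so that every circle has value $\delta=-A^2-A^{-2}$. Put $t=A^{-4}$, so that $\delta=-A^2(1+t)$.

Let $D$ be a diagram with $c$ crossings, and suppose that $\mathbb G_A(D)$ has $v$ vertices. Write $D_e$ for the result of changing the crossing $e$. We define
\[
Z(D)=(-A^3)^{-c}\,\delta^{c-v}\,\langle D\rangle,
\qquad
Z_e(D)=(-A^3)^{2-c}\,\delta^{c-v}\,\langle D_e\rangle.
\]

For a set $S$ of edges of $\mathbb G_A(D)$, let $\rk(S)$ be the size of a maximal forest in $S$. Take the $B$-resolution at the crossings in $S$ and the $A$-resolution elsewhere, and write the number of resulting circles as $v+|S|-2d(S)$.

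Adding an edge $f$ to $S$ either splits a circle or merges two, so $d$ stays the same or increases by one. If $\rk(S\cup f)>\rk(S)$, the ends of $f$ lie on different circles, and $d$ increases. Hence $d(S)\geq\rk(S)$, and $d(S)=|S|$ when $S$ is a forest. For a set $F$ of edges, put
\begin{equation}\label{omega}
\omega(F)=\sum_{S\subseteq F}(-1)^{|S|}\,t^{\,|F\setminus S|+d(S)}\,(1+t)^{2|S|-2d(S)}.
\end{equation}
Thus $\omega(\emptyset)=1$. We call $F$ \emph{bridgeless} if each of its edges lies on a cycle contained in $F$.

\begin{lem}\label{expansion}
\begin{enumerate}[(a)]
\item We have
\[
Z(D)=\sum_F\omega(F),\qquad
Z_e(D)=\sum_{F\not\ni e}\omega(F)+t^{-2}\sum_{F\ni e}\omega(F).
\]
\item If $F$ is not bridgeless, then $\omega(F)=0$. Otherwise $\omega(F)=\epsilon\,t^{\rk(F)}+O(t^{\rk(F)+1})$ with $\epsilon\in\{0,(-1)^{|F|}\}$. If $F$ consists of $j\geq2$ edges joining the same two distinct vertices, then $\epsilon=(-1)^j$.
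\item If $F$ is a cycle of length $k$, then $\omega(F)$ equals
\[
\omega_k:=(-1)^k\,t^{k-1}(1+t+t^2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The state sum $\langle D\rangle=\sum_SA^{c-2|S|}\delta^{v+|S|-2d(S)}$ gives
\[
Z(D)=\sum_S(-1)^{|S|}\,t^{d(S)}(1+t)^{2|S|-2d(S)}\prod_{f\notin S}(1+t).
\]
Expanding the product as $\sum_{F\supseteq S}t^{|F\setminus S|}$ proves the first formula.

To obtain $Z_e(D)$, we multiply the term of $S$ by $t^{-2}$ if $e\in S$, and by $t^{-1}$ if $e\notin S$. In the latter case the factor belonging to $e$ becomes $t^{-1}(1+t)=1+t^{-2}\cdot t$. The same expansion then gives the second formula.

(b) If $f\in F$ lies on no cycle of $F$, the terms of $S$ and $S\cup f$ in \eqref{omega} cancel for all $S\subseteq F\setminus f$. If $F$ is bridgeless, removing one edge does not lower its rank. So $|F\setminus S|+d(S)>\rk(F)$ for every $S\neq F$. Only $S=F$ can contribute to $t^{\rk(F)}$, and it does so exactly when $d(F)=\rk(F)$.

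Finally, $j$ segments joining the same two circles cut the annulus between these circles into $j$ disks. Changing their resolutions replaces the two circles by $j$ circles, so $d(F)=1$.

(c) The proper subsets of $F$ are forests, and together they contribute $-(-1)^kt^k$. Adding the last edge of $F$ splits a circle, so $d(F)=k-1$. Hence $S=F$ contributes $(-1)^kt^{k-1}(1+t)^2$.
\end{proof}

We abbreviate $Z_e(D(G))$ to $Z_e(G)$.

\begin{lem}\label{compare}
Let $G$ be a connected simple plane graph such that $D=D(G,e)$ is a knot diagram, and suppose that $Z_e(G)$ has non-zero constant term. Let $E$ be an $A$-adequate diagram of the same knot with $c_-(E)=c_-(D)-1$. Then
\[
Z_e(G)=Z(E)=1+O(t),
\]
and the graphs $G$ and $\mathbb G_A(E)$ have the same first Betti number.
\end{lem}

\begin{proof}
Let $\beta$ and $\beta'$ be the first Betti numbers of $G$ and $\mathbb G_A(E)$. The polynomial $J=(-A^3)^{-\writhe(D)}\langle D\rangle$ is a knot invariant, and
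\[
Z_e(G)=(-A^3)^{2-2c_-(D)}\,\delta^{\beta-1}J,\qquad
Z(E)=(-A^3)^{-2c_-(E)}\,\delta^{\beta'-1}J.
\]
Hence $Z(E)=\delta^{\beta'-\beta}Z_e(G)$.

Since $\mathbb G_A(E)$ has no loops, Lemma \ref{expansion} gives $Z(E)=1+O(t)$. Since $G$ is simple, its non-empty bridgeless sets have rank at least two, so $Z_e(G)$ is a polynomial in $t$. Both polynomials thus have maximal $A$-degree zero, which forces $\beta'=\beta$.
\end{proof}

\subsection{Triangulations}
The constant term computed in the next proof is the extreme Jones coefficient found by Dasbach and Lowrance \cite{DLow}. We use its sign.

\begin{prop}\label{triangulation}
Let $T$ be a simple $4$-connected triangulation such that $D=D(T,e)$ is a knot diagram. Then $c_-(E)\geq c_-(D)$ for every diagram $E$ of the same knot.
\end{prop}

\begin{proof}
The bridgeless sets of rank two in $T$ are the $3$-cycles, and exactly two of them contain $e$. By Lemma \ref{expansion},
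\[
Z_e(T)=1+2\,t^{-2}\omega_3+O(t)=-1+O(t).
\]
If $c_-(E)<c_-(D)$, then by Proposition \ref{bound} the diagram $E$ is $A$-adequate and $c_-(E)=c_-(D)-1$. This contradicts Lemma \ref{compare}.
\end{proof}

\subsection{Fullerenes}
Do\v{s}li\'c proved that fullerenes are cyclically $5$-edge-connected \cite{Doslic}. In particular, an edge cut of a fullerene with at most three edges consists of the three edges at a vertex. Equivalently, the dual is a simple triangulation in which every $3$-cycle bounds a face. It is therefore $4$-connected.

\begin{lem}\label{fullerene}
Let $G$ be a fullerene with isolated pentagons, and let $p\in\{0,1\}$ be the number of pentagons that contain the edge $e$. Then
\[
Z_e(G)=1+p\,\omega_3+(2-p)\,\omega_4+(12-p)\,\omega_5+O(t^5).
\]
\end{lem}

\begin{proof}
We first show that every cycle $C$ of length $\ell\leq7$ bounds a face. Suppose not. Since $G$ is cubic, $C$ has a side on which at least one and at most three ends of edges meet it. If this side contains no vertex, a chord divides it into two faces of total length $\ell+2\leq9$. Otherwise its vertices are cut off by at most three edges. So it contains exactly one vertex and three faces, of total length $\ell+6\leq13$. Both cases are impossible, as every face has length at least five.

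Two faces share at most one edge, so the union of their boundaries has rank at least seven. Every cycle in a set of rank at most six has length at most seven. It follows that a non-empty bridgeless set of rank at most six is the boundary of a single face.

By Lemma \ref{expansion}, the non-empty sets that contribute to $Z_e(G)$ modulo $t^5$ are the $12-p$ pentagons that avoid $e$ and the two faces that contain $e$. The formula follows because $t^{-2}\omega_k=\omega_{k-2}$.
\end{proof}

\begin{prop}\label{nonadequate}
Let $G$ be a fullerene with isolated pentagons and $n$ edges, such that $D=D(G,e)$ is a knot diagram. Then this knot has no minimal diagram $E$ with
\[
c(E)=n-1\qquad\text{and}\qquad c_-(E)=c_-(D)-1.
\]
\end{prop}

\begin{proof}
Suppose that $E$ exists. It is $A$-adequate by Proposition \ref{bound}. Put $H=\mathbb G_A(E)$. By Lemmas \ref{compare} and \ref{fullerene} we have $Z(E)=Z_e(G)$. Moreover, since $G$ is cubic, the first Betti number of $H$ is
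\begin{equation}\label{betti}
\beta=\frac n3+1.
\end{equation}

\smallskip
{\bf Step 1: The short cycles of $H$.} We compare coefficients in $Z(E)=Z_e(G)$, using Lemma \ref{expansion} on the left and Lemma \ref{fullerene} on the right.

A maximal family of $r$ parallel edges of $H$ contributes $\sum_{j\geq2}(-1)^j\binom rj=r-1$ to the coefficient of $t$. This coefficient is zero, so $H$ is simple.

Let $n_k$ be the number of $k$-cycles of $H$. The bridgeless sets of rank two are the triangles, so the coefficient of $t^2$ gives $n_3=p\leq1$. A bridgeless set of rank three is a $4$-cycle or contains two triangles. So the coefficient of $t^3$ gives $n_4=2-p$.

Now let $F$ be bridgeless of rank four. It is not a union of two triangles, so it is a $2$-connected graph on five vertices. Such a graph contains a $5$-cycle or a copy of $K_{2,3}$. The latter is excluded because $n_4\leq2$. Each chord of a $5$-cycle creates a triangle and a $4$-cycle. Hence either $F$ is a $5$-cycle, or $p=1$ and $F$ is the union of the unique triangle and the unique $4$-cycle of $H$, which share an edge.

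Put $h=1$ if a set of the second kind exists, and $h=0$ otherwise. The coefficient of $t^4$ gives $n_5\leq12-p+h$. Therefore
\begin{equation}\label{short}
3n_3+2n_4+n_5\leq16+h.
\end{equation}

\smallskip
{\bf Step 2: The blocks of $H$.} A bridge of $H$ would be a nugatory crossing of $E$. Since $E$ is minimal, every block of $H$ is $2$-connected.

Each state circle separates $S^2$. So the segments of a cycle of $H$, and hence those of a block, all lie in one complementary region of the state circles. In particular every block is planar.

If $H$ had only one block, then $E$ would be the alternating diagram $D(H)$. Theorem \ref{kidwell} would give $\deg Q_E=n-2$, contrary to Proposition \ref{bound}. Thus $H$ has at least two blocks.

\smallskip
{\bf Step 3: Counting edges.} For a block $B$ with $|B|$ edges and first Betti number $\beta(B)$, define
\[
g(B)=2|B|-6\beta(B)+\sum_C\,(6-|C|),
\]
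where $C$ runs over the cycles of $B$ of length at most five. If $B$ is a cycle of length $\ell$, then $g(B)\geq\ell$. If $B$ is not a cycle, embed it in $S^2$. Its $\beta(B)+1$ faces are bounded by distinct cycles of total length $2|B|$, and so $g(B)\geq6$.

On the other hand, \eqref{betti} and \eqref{short} give
\[
\sum_Bg(B)=2(n-1)-6\beta+3n_3+2n_4+n_5\leq8+h.
\]
Since $H$ has at most one triangle, three blocks would contribute at least $3+4+4=11$. So there are exactly two blocks. As $\beta>2$, one of them is not a cycle, and it contributes at least $6$. The inequality then forces $h=1$ and forces the other block to be a triangle. But when $h=1$, the only triangle of $H$ shares an edge with a $4$-cycle, so it is not a block. This is a contradiction.
\end{proof}

We can now prove the first theorem of the introduction.

\begin{mainagain}
Let $K$ be a knot with an alternating diagram one of whose checkerboard graphs is a fullerene with isolated pentagons. If $K'$ is obtained by changing any one crossing in any minimal diagram of $K$, then $c(K')=c(K)$.
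\end{mainagain}

\begin{proof}
After taking a mirror image if necessary, we may assume that the given diagram is $D(G)$, where $G$ is the fullerene. Let $n$ be its number of edges.

This diagram is prime, reduced and alternating, so $K$ is prime \cite{Menasco}. Hence $c(K)=n$, and every minimal diagram of $K$ is reduced and alternating \cite{Kauffman, Murasugi, Tspan}. Any two such diagrams are related by flypes \cite{MT}. A flype matches the crossings of two diagrams, and after changing matched crossings the diagrams are still related by a flype. So $K'$ is represented by $D=D(G,e)$ for some edge $e$.

Let $E$ be a minimal diagram of $K'$, and suppose that $c(E)<n$. Proposition \ref{triangulation}, applied to $D^*=D(G^*,e)$ and $E^*$, gives $c_+(E)\geq c_+(D)$. Proposition \ref{bound} gives $c_-(E)\geq c_-(D)-1$. Since $c_+(D)+c_-(D)=n$, both inequalities must be equalities. Thus $c(E)=n-1$ and $c_-(E)=c_-(D)-1$, contradicting Proposition \ref{nonadequate}.
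\end{proof}

\section{Knots without predecessors}

It remains to find fullerenes with isolated pentagons whose alternating links have one component. These components are the zigzags of the fullerene, and fullerenes with a single zigzag were studied by Deza, Dutour and Fowler \cite{DDF}. We construct an explicit family.

Fix $m\geq11$ coprime to $6$. In the lattice of unit equilateral triangles, let $X$ be a hexagon with all angles $2\pi/3$ and with side lengths alternately $2$ and $m-2$. It is a triangle of side $m+2$ with three corners of side $2$ removed, so it contains $m^2+4m-8$ unit triangles. Parametrize $\partial X$ by arc length as $\mathbb R/3m\mathbb Z$, with the corners at the points congruent to $0$ or $2$ modulo $m$.

Let $X'$ be a second copy of $X$, with the parameter shifted so that its corners are congruent to $4$ or $6$ modulo $m$. Gluing boundary points with equal parameters gives a triangulation $T_m$ of $S^2$ with $3(m^2+4m-8)$ edges.

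\begin{lem}\label{isfullerene}
The dual of $T_m$ is a fullerene with isolated pentagons.
\end{lem}

\begin{proof}
In either hexagon, two boundary vertices are adjacent only if they are consecutive on the boundary. Hence $T_m$ is simple, and its dual is a $3$-connected cubic graph. The twelve corners have degree five, and all other vertices have degree six. No two corners are consecutive on the boundary, so no two are adjacent.
\end{proof}

\begin{lem}\label{isknot}
The diagram $D(T_m)$ has one component.
\end{lem}

\begin{proof}
Within each hexagon, the strands of the medial graph are straight segments through midpoints of edges, parallel to the lattice directions. They meet the common boundary at the half-integer points, at angle $\pi/3$.

Consider a strand that enters $X$ at $x$, leaning in the direction of increasing parameter. It runs parallel to the next side of $X$. It leaves through the side after that, at the reflection of $x$ in the perpendicular bisector of the side it has passed. It then enters $X'$, again leaning in the direction of increasing parameter. Its exit point from $X$ is $\phi(x)$, where $\phi(x+m)=\phi(x)+m$ and
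\[
\phi(x)=
\begin{cases}
m+2-x,&0<x<2,\\
2m+2-x,&2<x<m.
\end{cases}
\]
The corresponding map for $X'$ is $\psi(x)=\phi(x-4)+4$. The components of $D(T_m)$ thus correspond to the orbits of $\psi\phi$ on the half-integers modulo $3m$.

We have $\phi(x)\equiv2-x$ and $\psi\phi(x)\equiv x+8$ modulo $m$. Since $m$ is odd, $m$ iterations of $\psi\phi$ apply each of $\phi$ and $\psi$ exactly once to every class of half-integers modulo $m$. The average of $\phi(x)-x$ over these classes is $m$, and the same holds for $\psi$. Therefore
\[
(\psi\phi)^m(x)=x+2m^2.
\]
Since $3\nmid m$, the number $2m^2$ has order three modulo $3m$. So $\psi\phi$ has a single orbit, of length $3m$.
\end{proof}

\begin{familyagain}
For every integer $m\geq 11$ coprime to $6$, there is a hyperbolic alternating knot with crossing number $3(m^2+4m-8)$ that has no predecessor. In particular, the ordering of \cite{DES} has infinitely many minimal elements.
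\end{familyagain}

\begin{proof}
By Lemma \ref{isknot}, the diagram $D(T_m)$ represents a knot $K_m$. The diagram is prime, reduced and alternating, and it is not the standard diagram of a $(2,k)$-torus knot. So $c(K_m)=3(m^2+4m-8)$, and $K_m$ is hyperbolic \cite{Menasco}. By Lemma \ref{isfullerene} and Theorem \ref{main}, the knot $K_m$ has no predecessor. The knots $K_m$ are distinct because their crossing numbers are distinct.
\end{proof}

\end{document}
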